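\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Inj}{\operatorname{Inj}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\ra}{\rightarrow}

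\begin{document}

\title[Generic representations of infinite fields and rings]{Generic representation theory of infinite fields and rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study functors from finitely generated free modules over a commutative noetherian ring $R$ to vector spaces over a field $K$. For finite $R$, the Lannes--Schwartz Artinian conjecture, now a theorem, says that a subfunctor of a finitely generated functor is generated in finite rank. We determine all pairs $(R,K)$ for which generation in finite rank passes to subfunctors, with no restriction on the values of the functors. One such pair is $(\Z,\Q)$. There, a subfunctor of a functor generated in rank $n$ is generated in rank $2n$, and this bound is optimal.

It follows that the groups $GL_N(\Z)$ have homological stability with coefficients in any rational functor generated in finite rank, polynomial or not.

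We also extend Kuhn's structure theorem in nondescribing characteristic, and the theorem of Kov\'acs on which it rests, from finite fields to all fields.
\end{abstract}

\maketitle

\section{Introduction}

Fix a nonzero commutative ring $R$ and a field $K$. Write $\V(R)$ for the category of finitely generated free $R$--modules, and $\Rep(R;K)$ for the abelian category of all functors
$$ X: \V(R) \ra K\text{--vector spaces}.$$
These are the {\em generic representations} of $R$. The functors $P_n(V)=K[\Hom(R^n,V)]$ are projective generators.

We say that $X$ is {\em generated in rank $n$} if every $X(V)$ is spanned by the images of $X(R^n)$. Equivalently, $X$ is a quotient of a direct sum, possibly infinite, of copies of $P_n$. It is {\em generated in finite rank} if this holds for some $n$.

A good deal is known when $R$ is finite, or when the values of $X$ are finite dimensional:
\begin{itemize}
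\item If $R$ is finite, every subfunctor of $P_n$ is generated in finite rank, so $P_n$ is noetherian. This is the Artinian conjecture of Lannes and Schwartz, proved by Putman--Sam \cite{PS} and Sam--Snowden \cite{SS}.
\item If $R$ is a finite field and $\Char R\neq \Char K$, Kuhn \cite{Kuhn} showed that $\Rep(R;K)$ is the product of the categories of $K[GL_n(R)]$--modules. Djament and Gaujal \cite{DG} describe $\Rep(R;K)$ for every finite ring of order invertible in $K$.
\item For arbitrary $R$, finitely generated functors with finite dimensional values have a structure theory and are noetherian \cite{DTV, DT}.
\end{itemize}

When $R$ is infinite, the last class does not even contain $P_1$, and Djament and Touz\'e regard a fine study of all functors as generally out of reach \cite[Introduction]{DT}. Indeed $K[GL_2(R)]$ is then not noetherian, so neither is $P_2$. However, this failure takes place within a single rank. The real content of the Artinian theorem is that no new generators are needed in large rank, and that statement makes sense over any ring. Our main theorem says exactly when it is true.

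\begin{thm} \label{main thm} Let $R$ be a commutative noetherian ring and $K$ a field. The following are equivalent.
\begin{enumerate}
\item[(a)] In $\Rep(R;K)$, every subfunctor of a functor generated in finite rank is generated in finite rank.
\item[(b)] There is a constant $c$ such that, for all $n$, every subfunctor of a functor generated in rank $n$ is generated in rank $cn$.
\item[(c)] There is an $s$ such that every ideal of $R$ is generated by $s$ elements, and every residue field of $R$ with the same characteristic as $K$ is an algebraic extension of $\Q$.
\end{enumerate}
If $R$ is a domain satisfying {\rm(c)}, one can take $c=2s$. If $R$ is a field algebraic over $\Q$ and $\Char K=0$, one can replace $cn$ by $n+1$.
\end{thm}

Residue fields are taken at all prime ideals. If $\Char K=0$, condition (c) holds for $\Z$, for number fields and their orders, and for Dedekind domains of positive characteristic. If $\Char K=\ell>0$, it holds for every Dedekind domain in which $\ell$ is invertible. The bounds $2n$ for $\Z$ and $n+1$ for number fields cannot be improved (\S\ref{sharp sec}).

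In the next three corollaries we assume (c), and $X$ is any functor generated in rank $n$. The first says that all finiteness questions about $X$ are decided in one rank.

\begin{cor} \label{cor 1} For $N\geq cn$, evaluation on $R^N$ is a bijection from the subfunctors of $X$ to the $K[M_N(R)]$--submodules of $X(R^N)$. So $X$ is noetherian, artinian, or simple exactly when this one module is.
\end{cor}

\begin{cor} \label{cor 2} $X$ has a projective resolution whose $i$th term is generated in rank $c^in$. For every functor $Y$ and all $N\geq c^{i+1}n$,
$$\Ext^i_{\Rep(R;K)}(X,Y)\simeq \Ext^i_{K[M_N(R)]}(X(R^N),Y(R^N)).$$
\end{cor}

\begin{cor} \label{cor 3} If $R$ is a principal ideal domain, then for each $i$ the map
$$H_i(GL_N(R);X(R^N))\ra H_i(GL_{N+1}(R);X(R^{N+1}))$$
is an isomorphism for all large $N$.
\end{cor}

Stability of this kind was known for polynomial coefficients \cite{Dwyer, vdK}, and for finitely generated coefficients over finite rings \cite{PS}.

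For fields in nondescribing characteristic we can say much more, and $K$ may be any commutative ring. Let $\F$ be a field, and suppose $K\otimes_\Z\F=0$. Thus either $\Char \F=p>0$ and $p$ is invertible in $K$, or $\Char \F=0$ and some positive integer is zero in $K$.

Let $X^n\subseteq X$ be the subfunctor generated by $X(\F^n)$, let $X^{-1}=0$, and put
$$\tau_n(X)=X(\F^n)/X^{n-1}(\F^n).$$
This is a $K[GL_n(\F)]$--module. In the other direction, a $K[GL_n(\F)]$--module $M$ gives a functor
$$Q_M(V)=K[\Inj(\F^n,V)]\otimes_{K[GL_n(\F)]}M.$$
Here $\Inj$ denotes the set of injective linear maps, and a composite that fails to be injective is read as zero.

\begin{thm} \label{field thm} Let $\F$ be any field and $K$ a commutative ring with $K\otimes_\Z\F=0$. Then the functors $X\mapsto X^n$ and $X \mapsto \tau_n(X)$ on $\Rep(\F;K)$ are exact, and there are natural isomorphisms
$$X^n/X^{n-1}\simeq Q_{\tau_n(X)}.$$
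\end{thm}

\begin{cor} \label{cor 4} In this situation, the subfunctors of $Q_M$ are the $Q_{M'}$ with $M'\subseteq M$, and the simple functors are the $Q_M$ with $M$ simple. The length of $X$ is the sum of the lengths of the modules $\tau_n(X)$. If $X$ is generated in rank $n$, so are its subfunctors.
\end{cor}

For finite $\F$, Kuhn's theorem says in addition that the filtration by the $X^n$ splits. This part does not survive.

\begin{ex} Let $K$ be a field with $\Char K\neq\Char\F$, and let $K[Gr]$ send $V$ to the vector space with basis the subspaces of $V$. Each $\tau_n(K[Gr])$ is the trivial module, so the subquotients $K[Gr_n]$, spanned by the $n$--dimensional subspaces, are simple functors. A splitting would give a $GL_2(\F)$--invariant element $[\F^2]+\sum_L a_L[L]+a[0]$, with $L$ running over lines, that is killed by all singular matrices. If $\F$ is infinite, invariance forces all $a_L=0$, and then no matrix of rank one kills this element.
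\end{ex}

Theorem \ref{main thm} is proved in \S\ref{main sec}. The proof reduces to linearized modules tensored with polynomial functors. This plan is modelled on the stratification in \cite{DG} and on the description of the Krull filtration proposed by Djament in \cite{Djament}. Shears, which we use throughout, are averaged over in \cite{Nagpal, DG}. Since we cannot average, we use the classical device of killing the terms of a sum one at a time by difference operators. A theorem of Conca and Herzog \cite{CH} controls the resulting products of ideals.

Section \ref{remarks sec} contains examples and the proofs of Corollaries \ref{cor 1}--\ref{cor 3}. In \S\ref{field sec} we prove Kov\'acs' theorem for arbitrary fields, and deduce Theorem \ref{field thm}.

\section{Proof of the main theorem} \label{main sec}

Clearly (b) implies (a). We show that (a) implies (c) in \S\ref{converse sec}. Until then we assume (c), and aim at (b).

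The letters $U,V,E$ denote objects of $\V(R)$, and $V^*=\Hom(V,R)$. We write $fx$ for $X(f)(x)$, and $\langle x\rangle$ for the subfunctor generated by $x$. Unmarked tensor products of $R$--modules are over $R$, and those of functors are over $K$. The shift of $X$ by $V$ is the functor $\Sigma_VX(E)=X(V\oplus E)$.

Call a class of functors {\em localizing} if it is closed under subquotients, extensions and direct sums. Let $\G_r$ be the class of functors whose nonzero subquotients are all nonzero on $R^r$. The following are easily checked.
\begin{itemize}
\item $X\in\G_r$ if and only if every subfunctor of $X$ is generated in rank $r$.
\item $\G_r$ is localizing, and $\G_r\subseteq\G_{r+1}$.
\end{itemize}
So we must show that $P_n\in\G_{cn}$. We may assume $n\geq 1$.

If $\Char K=\ell>0$, condition (c) says that $\ell$ is invertible in $R$. If $\Char K=0$, it implies that every prime of $R\otimes_\Z\Q$ is maximal, so this ring is artinian. For a finitely generated $R$--module $N$, let $\lambda(N)$ be the length of $N\otimes_\Z\Q$ over $R\otimes_\Z\Q$ if $\Char K=0$, and let $\lambda(N)=0$ otherwise. Our constant is
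$$c=s+\max(s,\lambda(R)).$$
For a domain, $\lambda(R)\leq 1$, so $c=2s$. Note that every subquotient of $R^n$ is generated by $sn$ elements.

\subsection{Linearized modules}

\begin{defn} For an $R$--module $M$, let $P_M(E)=K[M\otimes E]$, the group algebra of the additive group $M\otimes E$. For $N\subseteq M$, let $I_N\subseteq P_M$ be the kernel of $P_M\ra P_{M/N}$.
\end{defn}

Thus $P_M$ is a functor to commutative algebras, and $P_n\simeq P_{R^n}$. The ideal $I_N(E)$ is generated by the elements $[b]-1$ with $b\in N\otimes E$, so $I_N+I_{N'}=I_{N+N'}$. Since $b\mapsto [b]-1$ is additive modulo $I_N^2$, there are natural surjections
\begin{equation} \label{gr eq}
P_{M/N}\otimes S^i(A_N)\ra I_N^i/I_N^{i+1},\qquad\text{where } A_N(E)=K\otimes_\Z N\otimes E.
\end{equation}

We need the following result \cite[Lemma 3.2]{CH}. If $J_1,\dots,J_m$ are ideals generated by linear forms in a polynomial ring over a field, then
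$$J_1\cdots J_m=\bigcap_{\emptyset\neq S\subseteq\{1,\dots,m\}}\Big(\sum_{j\in S}J_j\Big)^{|S|}.$$
In particular, $J_1^m\cap\dots\cap J_m^m\subseteq J_1\cdots J_m$.

\begin{lem} \label{product lem} Let $B_1,\dots,B_m$ be subgroups of an abelian group $B$, and let $I_j$ be the kernel of $K[B]\ra K[B/B_j]$.
\begin{enumerate}
\item[(a)] If $\Char K=0$, then $I_1^m\cap\dots\cap I_m^m\subseteq I_1\cdots I_m$.
\item[(b)] If $\Char K=\ell>0$, and $B$ and the $B_j$ are $\Z[1/\ell]$--modules, then $I_1\cap\dots\cap I_m=I_1\cdots I_m$.
\end{enumerate}
\end{lem}

\begin{proof} (a) An element of the left side lies in the corresponding intersection for a finitely generated subgroup $B'$ and the groups $B'\cap B_j$. So we may assume that $B$ is finitely generated, and, by faithful flatness, that $K$ is algebraically closed. The inclusion can now be checked after completing at each maximal ideal, that is, at each character $\chi:B\ra K^\times$.

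If $\chi$ is nontrivial on $B_j$, then $I_j$ becomes the unit ideal, and we discard it. The automorphism $[b]\mapsto\chi(b)[b]$ preserves the remaining $I_j$, and carries our maximal ideal to the augmentation ideal. The map $[b]\mapsto\exp(1\otimes b)$ identifies the completion there with the completed symmetric algebra on $K\otimes_\Z B$. It carries $I_j$ to the ideal generated by the linear forms $K\otimes_\Z B_j$. Now apply the result of Conca and Herzog, and flatness of completion.

(b) We may assume $K=\F_\ell$. The Frobenius map of $K[B]$ is then bijective, and carries each $I_j$ onto itself. So any element of $\bigcap I_j$ has the form $y^{\ell^m}$ with $y\in\bigcap I_j$, and hence lies in the product.
\end{proof}

We also need to know that such products are nonzero in a rank that does not depend on the number of factors.

\begin{lem} \label{nonzero lem} Let $N_1,\dots,N_m$ be nonzero submodules of $M$, and let $r\geq 1$. Suppose that every submodule of $M$ is generated by $r$ elements, or that all $N_j$ are infinite. Then $(I_{N_1}\cdots I_{N_m})(R^r)\neq 0$.
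\end{lem}

\begin{proof} We look for $b_j\in N_j^r$ with $\prod([b_j]-1)\neq 0$.

First consider the finite $N_j$. After shrinking them, we may assume they are simple. Their sum $S$ is semisimple and generated by $r$ elements, so it embeds in $k^r$, where $k$ is a product of the residue fields at distinct maximal ideals. These fields are finite, so by (c) their characteristics differ from that of $K$. Choose a character $\theta:k\ra\bar K^\times$ that is nontrivial on each factor. Define a character of $S^r$ by $\chi(x_1,\dots,x_r)=\prod_i\theta(x_{ii})$, where $x_{ii}$ is the $i$th coordinate of $x_i\in k^r$. Each of our $N_j$ maps onto a factor of $k$ under some coordinate, so we can choose $b_j\in N_j^r$ with $\chi(b_j)\neq 1$. The product of these $[b_j]-1$ is nonzero, as its image under $\chi$ is.

Now bring in the infinite $N_j$ one at a time. If $\xi\neq 0$ and $([b]-1)\xi=0$, then translation by $b$ preserves the finite support of $\xi$. Only finitely many $b$ do this, and we choose $b_j$ to avoid them.
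\end{proof}

\subsection{Polynomial functors of bounded width}

\begin{defn} A {\em monomial of width $w$} is a tensor product of at most $w$ functors of the form $S^i(A_F)$, where $i\geq 0$ and $F$ is a residue field of $R$ with $\Char F=\Char K$. The empty product is the constant functor $K$. Let $\W_w$ be the smallest localizing class containing these monomials.
\end{defn}

If $\Char K>0$, there are no such $F$, and $\W_w$ consists of constant functors.

\begin{lem} \label{width lem} \
\begin{enumerate}
\item[(a)] $\W_w$ is closed under shifts, and $\W_w\otimes\W_{w'}\subseteq\W_{w+w'}$.
\item[(b)] $S^i(A_N)\in\W_{\lambda(N)}$ for every finitely generated $N$.
\item[(c)] $\W_w\subseteq\G_w$.
\end{enumerate}
\end{lem}

\begin{proof} If $\Char K>0$, then $A_N=0$ and all is clear. So let $\Char K=0$.

By exactness, (a) need only be checked on monomials, and there it follows from the formula for the symmetric powers of a direct sum. For (b), a composition series of $N\otimes_\Z\Q$ gives a filtration of $S^i(A_N)$ whose quotients are monomials of width $\lambda(N)$.

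For (c), let $G$ be a monomial of width $w$, and let $x\in G(R^N)$. It suffices to show that $x$ is a linear combination of elements $gfx$, with $f:R^N\ra R^w$ and $g:R^w\ra R^N$.

The ring $R\otimes_\Z\Q$ maps onto the product of the distinct residue fields occurring in $G$. As these are algebraic, $x$ is defined over a subring $\Lambda$ of this product which is a product of number fields. Every matrix over $\Lambda$ has a nonzero integer multiple that lifts to $R$, and $G$ is homogeneous. So we may replace $R$ by $\Lambda$. The assertion is linear, so we may also assume that $K$ is algebraically closed.

Then $K\otimes_\Q E$ is a finite family $(E_\sigma)$ of $K$--vector spaces, indexed by the homomorphisms $\sigma:\Lambda\ra K$, and $G$ extends to a polynomial functor of such families. By Pieri's rule, this is a direct sum of simple functors $\bigotimes_\sigma S_{\mu_\sigma}(E_\sigma)$, where each partition $\mu_\sigma$ has at most $w$ rows \cite[I.5 and I, Appendix A]{Macdonald}. These are all nonzero on the family $(K^w)$, so every subfunctor is generated by its value there. This proves the assertion with $f$ and $g$ matrices over $K\otimes_\Q\Lambda$. The matrices over $\Lambda$ are Zariski dense among these, and $gfx$ depends polynomially on $(f,g)$, so they give the same span.
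\end{proof}

\subsection{Pure elements} \label{pure sec}

Let $\rho=cn$, except that we put $\rho=n+1$ when $R$ is a field algebraic over $\Q$ and $\Char K=0$. We will prove the following statement for every submodule $L\subseteq R^n$:
\begin{equation*} \tag{$*_L$}
P_{R^n/L}\otimes G\in\G_\rho\quad\text{for all } G\in\W_{\lambda(L)}.
\end{equation*}
Taking $L=0$ and $G=K$ gives $P_n\in\G_\rho$, which is what we want.

Since $\G_\rho$ is localizing, it is enough to treat monomials $G$. So fix $L$, put $M=R^n/L$ and $w=\lambda(L)$, and fix a monomial $G$ of width $w$. Let
$$T=P_M\otimes G,$$
and let $d$ be an integer larger than the degree of $G$.

Regard $a\in M\otimes V$ as a homomorphism $V^*\ra M$. For a submodule $B\subseteq V^*$, let
$$T_B(V)=\bigoplus_{\ker a=B}[a]\otimes G(V).$$
We call the elements of $T_B(V)$ {\em pure}. The following facts are immediate.
\begin{itemize}
\item Every $x\in T(V)$ is uniquely a finite sum of pure components $x_B\in T_B(V)$.
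\item If $T_B(V)\neq 0$, then $V^*/B$ embeds in $M$.
\item A map $f:V\ra V'$ sends $T_B(V)$ into $T_{B'}(V')$, where $B'=(f^*)^{-1}B$.
\end{itemize}
Call a subfunctor of $T$ {\em homogeneous} if it contains the pure components of each of its elements.

An element $h\in V^*\otimes E=\Hom(V,E)$ defines a {\em shear} $(v,e)\mapsto(v,e+hv)$ of $V\oplus E$. For any functor $X$, shears make $X(V\oplus E)$ into a module over $P_{V^*}(E)$, naturally in $E$. We regard $X(V)$ as a subspace of $X(V\oplus E)$. For $x\in X(V)$ and a subfunctor $J\subseteq P_{V^*}$, we thus get a subfunctor $Jx\subseteq\Sigma_VX$.

If $\ker a=B$, then the shears by $h\in B\otimes E$ fix $a$. Their action on $G(V\oplus E)$ is polynomial in $h$, of degree less than $d$. Therefore
\begin{equation} \label{kill eq}
I_B^d\,y=0\quad\text{for all } y\in T_B(V).
\end{equation}

\begin{defn} Let $X\subseteq T$. We say that $y\in T_B(V)$ is {\em almost in $X$} if there are submodules $B_1,\dots,B_m$ of $V^*$, with $m\geq 0$ and each $B_j$ strictly containing $B$, such that
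$$I_{B_1}\cdots I_{B_m}\,y\subseteq\Sigma_VX.$$
\end{defn}

\begin{lem} \label{isolate lem} Let $x\in X(V)$, and let $B$ be minimal among the submodules with $x_B\neq 0$. Then $x_B$ is almost in $X$.
\end{lem}

\begin{proof} Let $B'$ run through the other submodules with $x_{B'}\neq0$, and put $J=\prod I_{B'}$. By (\ref{kill eq}), $J^dx_B=J^dx\subseteq\Sigma_VX$ and $I_B^dx_B=0$. Each $B+B'$ strictly contains $B$, and
$$\Big(\prod I_{B+B'}\Big)^{2d}\subseteq(J+I_B)^{2d}\subseteq J^d+I_B^d.$$
So we may take for the $B_j$ the modules $B+B'$, each repeated $2d$ times.
\end{proof}

The induction rests on two propositions, proved in \S\ref{prop 1 sec} and \S\ref{prop 2 sec}.

\begin{prop} \label{prop 1} Assume $(*_{L'})$ for all $L'$ strictly containing $L$. If a pure element $y$ is almost in $X$, then $(\langle y\rangle+X)/X\in\G_\rho$.
\end{prop}

\begin{prop} \label{prop 2} If $X\subsetneq X'\subseteq T$ and $X$ is homogeneous, then $X(R^\rho)\neq X'(R^\rho)$.
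\end{prop}

\subsection{Proof that (c) implies (b)}

As $R^n$ is noetherian, we may assume $(*_{L'})$ for all $L'\supsetneq L$. Suppose that $T\notin\G_\rho$. Then there are subfunctors $Y\subsetneq Y'$ of $T$ with the same value on $R^\rho$.

Let $X/Y$ be the largest subfunctor of $T/Y$ lying in $\G_\rho$. Then $T/X$ has no nonzero subfunctor in $\G_\rho$. If $x\in X(V)$ is nonzero, Lemma \ref{isolate lem} and Proposition \ref{prop 1} show that one of its nonzero pure components lies in $X(V)$. Subtracting this component and repeating, we see that $X$ is homogeneous.

The functor $(Y'\cap X)/Y$ lies in $\G_\rho$ and vanishes on $R^\rho$, so it is zero. Hence $(Y'+X)/X\simeq Y'/Y$ is nonzero and vanishes on $R^\rho$. This contradicts Proposition \ref{prop 2}, and so $(*_L)$ holds.

\subsection{Proof of Proposition \ref{prop 1}} \label{prop 1 sec}

We first put the inductive hypothesis in the form we need.

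\begin{lem} \label{induct lem} Assume $(*_{L'})$ for all $L'\supsetneq L$. Let $M'\subseteq M$, let $N_1,\dots,N_m$ be nonzero submodules of $M'$, and let $G'\in\W_w$. Then
$$(P_{M'}/I_{N_1}\cdots I_{N_m})\otimes G'\in\G_\rho.$$
\end{lem}

\begin{proof} By Lemma \ref{product lem}, this functor is a subquotient of $\bigoplus_j(P_{M'}/I_{N_j}^m)\otimes G'$. By (\ref{gr eq}), it then suffices to consider $P_{M'/N}\otimes S^i(A_N)\otimes G'$ with $0\neq N\subseteq M'$.

Write $N=L'/L$. Then $P_{M'/N}\subseteq P_{R^n/L'}$. Since $\lambda(L')=\lambda(N)+w$, Lemma \ref{width lem} gives $S^i(A_N)\otimes G'\in\W_{\lambda(L')}$. So $(*_{L'})$ applies.
\end{proof}

Now let $y\in T_B(V)$ be nonzero and almost in $X$, and let $J=I_{B_1}\cdots I_{B_m}$ be as in the definition. Put $M'=V^*/B$ and $N_j=B_j/B$, and let
$$Z=P_{V^*}\,y\subseteq\Sigma_VT.$$
The projections $V\oplus E\ra E$ give a map $\Sigma_VT\ra T$, which sends $[h]\cdot y$ to $hy$. So it carries $Z$ onto $\langle y\rangle$, and $JZ$ into $X$. It is thus enough to show that $Z/JZ\in\G_\rho$.

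Filter $Z$ by the submodules $I_B^iZ$. By (\ref{kill eq}), this filtration is finite. Let $\bar I$ be the augmentation ideal of $P_B$, and put $G_i=\bar I^{\,i}y$. Shears by $B\otimes E$ fix each $a$ occurring in $y$, so $G_i$ is a subfunctor of $\bigoplus_a[a]\otimes\Sigma_VG$. Hence $G_i\in\W_w$.

As a $P_{V^*}$--module, $I_B^iZ$ is generated by $G_i$. So there is a surjection of $P_{V^*}$--modules
$$P_{M'}\otimes G_i\ra I_B^iZ/I_B^{i+1}Z.$$
Therefore $Z/JZ$ has a finite filtration whose $i$th quotient is a quotient of $(P_{M'}/I_{N_1}\cdots I_{N_m})\otimes G_i$. Since $M'$ embeds in $M$, Lemma \ref{induct lem} completes the proof.

\subsection{Proof of Proposition \ref{prop 2}} \label{prop 2 sec}

Choose an element of $X'(V)$ outside $X(V)$, and subtract those of its pure components that lie in $X(V)$. Lemma \ref{isolate lem} then gives $y\in T_B(V)$ which is not in $X(V)$ and is almost in $X'$. Let $B_1,\dots,B_m$ be as in the definition, let $\pi:V^*\ra M'=V^*/B$ be the projection, and put $N_j=B_j/B$.

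Choose a surjection $\pi_0:U^*\ra M'$ with the rank $u$ of $U$ minimal. Let $E=R^r$, where $r$ is as follows.
\begin{itemize}
\item In general, $r=\max(w,sn)$. Here $u\leq sn$ and $w\leq\lambda(R)n$.
\item If $R$ is a field algebraic over $\Q$ and $\Char K=0$, then $r=\max(w,1)$. Here $u\leq n-w$, and all $N_j$ are infinite.
\end{itemize}
In both cases $u+r\leq\rho$, so it is enough to show that $X(U\oplus E)\neq X'(U\oplus E)$. Put $C=\ker\pi_0$ and $C_j=\pi_0^{-1}N_j$.

\smallskip

{\em Step 1: we move $y$ into $T(U\oplus E)$.} As $U^*$ and $V^*$ are free, there are maps $\alpha:V\ra U$ and $\beta:U\ra V$ with $\pi\alpha^*=\pi_0$ and $\pi_0\beta^*=\pi$. The map
$$f_0=(\alpha,1-\beta\alpha):V\ra U\oplus V$$
has left inverse $(\beta,1)$, so $f_0y\notin X(U\oplus V)$. It also satisfies $\pi f_0^*=(\pi_0,0)$. Thus $f_0y\in Y(V)$, where
$$Y=\bigoplus_{\iota:M'\hookrightarrow M}[\iota\pi_0]\otimes\Sigma_UG\ \subseteq\ \Sigma_UT.$$

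The functor $Y$ lies in $\W_w$, and so in $\G_r$ by Lemma \ref{width lem}. Hence the nonzero subfunctor of $Y/(Y\cap\Sigma_UX)$ generated by $f_0y$ is nonzero on $E$. This means that there is a map $g:V\ra E$ such that, with $f=(1\oplus g)f_0$, the element
$$z=fy\in Y(E)$$
is not in $X(U\oplus E)$.

\smallskip

{\em Step 2: we shear $z$ into $X'$.} The algebra $P_{U^*}(E)$ acts on $T(U\oplus E)$ by shears. Let $J=(I_{C_1}\cdots I_{C_m})(E)$. We claim that $Jz\subseteq X'(U\oplus E)$.

Let $\tilde f:V\oplus E\ra U\oplus E$ equal $f$ on $V$ and the inclusion on $E$. The $U$--component of $f$ is $\alpha$, so for $h\in\Hom(U,E)$ we have
$$[h]\cdot z=\tilde f([h\alpha]\cdot y).$$
Since $\alpha^*C_j\subseteq B_j$, the algebra map $[h]\mapsto[h\alpha]$ carries $J$ into $(I_{B_1}\cdots I_{B_m})(E)$. The claim follows, as $y$ is almost in $X'$.

\smallskip

{\em Step 3: we show that $Jz\not\subseteq X(U\oplus E)$.} The map $P_{U^*}(E)\ra P_{M'}(E)$ carries $J$ onto $(I_{N_1}\cdots I_{N_m})(E)$. By Lemma \ref{nonzero lem}, some $\xi\in J$ has nonzero image. Write $\xi=\sum_t\xi_t$, where $t$ runs through $M'\otimes E=\Hom(E^*,M')$, and $\xi_t$ is supported on the $h\in U^*\otimes E$ that map to $t$.

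The shear by such an $h$ sends $\iota\pi_0$ to $\iota\circ(\pi_0,t):U^*\oplus E^*\ra M$. So $\xi_tz$ is pure, and belongs to the submodule $\ker(\pi_0,t)$. Because $\pi_0$ is onto, this kernel determines $t$. The elements $\xi_tz$ are therefore the pure components of $\xi z$.

Suppose that $\xi z\in X(U\oplus E)$. As $X$ is homogeneous, each $\xi_tz$ lies in $X(U\oplus E)$. For some $t$, the sum of the coefficients of $\xi_t$ is nonzero. Multiplying by a scalar and a shear, we find that
$$(1+\eta)z\in X(U\oplus E)$$
for some $\eta$ in the augmentation ideal of $K[C\otimes E]$. But $\eta^dz=0$, for the same reason as in (\ref{kill eq}). Hence $z\in X(U\oplus E)$, contrary to Step 1. This proves the proposition.

\subsection{Proof that (a) implies (c)} \label{converse sec}

If for each $r$ some subfunctor $X_r\subseteq P_1$ were not generated in rank $r$, then $\bigoplus X_r\subseteq\bigoplus P_1$ would violate (a). So it suffices to prove the following.

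\begin{prop} \label{converse prop} If $R$ is noetherian and $P_1\in\G_r$ for some $r$, then {\rm(c)} holds.
\end{prop}

\begin{proof} Let $\mathfrak a=(a_1,\dots,a_m)$ be an ideal. The subfunctor $P_{\mathfrak a}\subseteq P_1$ is generated in rank $r$. So the basis element $[(a_1,\dots,a_m)]$ of $P_{\mathfrak a}(R^m)$ is the image of a basis element $[(b_1,\dots,b_r)]$ of $P_{\mathfrak a}(R^r)$. Then $b_1,\dots,b_r$ generate $\mathfrak a$.

Now let $F$ be a residue field with $\Char F=\Char K$, and choose a field $\Omega$ containing both $F$ and $K$. Let $I\subseteq P_1$ be the augmentation ideal. Supposing that $F$ is not algebraic over $\Q$, we construct a nonzero subquotient of $P_1$ that vanishes on $R^r$.

First let the characteristic be $p>0$. For an $\F_p$--vector space $B$, the graded algebra of $K[B]$ with respect to its augmentation ideal is $S^*(K\otimes_\Z B)$ modulo the $p$th powers of linear forms. Taking $B=F\otimes E$, we obtain a natural map
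$$I^d(E)\ra \big(S^*_\Omega(\Omega\otimes E)/(v^p : v\in\Omega\otimes E)\big)_d,\qquad \prod_{i=1}^d([v_i]-1)\mapsto v_1\cdots v_d.$$
It is nonzero on $R^d$, and its target vanishes on $R^r$ when $d>r(p-1)$.

Now let the characteristic be $0$. Some $t\in R$ has transcendental image in $F$, and there is a derivation $\partial$ of $F$ with $\partial t=1$. Fix $d>r$, and make $D=\Omega[\epsilon]/(\epsilon^d)$ into an $R$--algebra by $x\mapsto\sum_i\partial^i(x)\epsilon^i/i!$. Consider the natural map
$$P_1(E)\ra S^d_\Omega(D\otimes E),\qquad [v]\mapsto(1\otimes v)^d/d!\,.$$
The powers of $\epsilon$ filter $D\otimes E$, with $d$ quotients naturally isomorphic to $\Omega\otimes E$. Let $S'(E)\subseteq S^d_\Omega(D\otimes E)$ be the part of filtration at least $\binom d2$. The graded piece of degree $\binom d2$ has the $d$th tensor power of $\Omega\otimes E$ as a summand, with one factor from each quotient. This gives a natural map $S'(E)\ra\Lambda^d_\Omega(\Omega\otimes E)$.

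Let $e_0,\dots,e_{d-1}$ be the basis of $R^d$, and put
$$x=\sum_\sigma\sgn(\sigma)\prod_i\big([t^{\sigma(i)}e_i]-1\big)\in P_1(R^d),$$
where $\sigma$ runs through the permutations of $\{0,\dots,d-1\}$. The image of $x$ is
$$\sum_\sigma\sgn(\sigma)\prod_i\big((t+\epsilon)^{\sigma(i)}\otimes e_i\big)=\sum_\sigma\sgn(\sigma)\prod_i\big(\epsilon^{\sigma(i)}\otimes e_i\big),$$
since the powers of $t+\epsilon$ and of $\epsilon$ differ by a unitriangular matrix. This lies in $S'(R^d)$, and maps to $d!\,e_0\wedge\dots\wedge e_{d-1}\neq 0$. So $\langle x\rangle$ has a nonzero quotient that vanishes on $R^r$.
\end{proof}

\section{Further remarks and related results} \label{remarks sec}

\subsection{The bounds are sharp} \label{sharp sec}

Let $\Char K=0$ and $n\geq 1$.

\begin{ex} Let $R$ be a field algebraic over $\Q$. The map $P_n(V)\ra K\otimes_\Q\Lambda^n_RV$ sending $[(v_1,\dots,v_n)]$ to $v_1\wedge\dots\wedge v_n$ factors through the quotient functor
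$$V\mapsto\bigoplus_{W\subseteq V,\ \dim W=n}K\otimes_\Q\Lambda_R^nW.$$
These two quotients of $P_n$ agree on $R^n$ and differ on $R^{n+1}$. So $P_n\notin\G_n$.
\end{ex}

\begin{ex} Let $R=\Z$. We show that $P_n\notin\G_{2n-1}$, with an example suggested by the Grassmann representations studied in \cite{BO}. By restricting and extending scalars, we may take $K=\C$.

Let $A=(\Z/4)^n$, and let $\Phi(E)$ be the space of functions $\Hom(E,A)\ra\C$. By Fourier transform, $\Phi$ is a quotient of $P_n$. It has the following two subfunctors.
\begin{itemize}
\item $X(E)$ consists of the $\Aut(A)$--invariant functions supported on surjections.
\item $\Phi'(E)$ is spanned by the functions that are invariant under translation by $\Hom(E,A')$, for some subgroup $A'$ of order $2$.
\end{itemize}
The group $H=\Hom(E,2A)$ acts on $\Phi(E)$ by translation. Its characters correspond, by the trace pairing, to linear maps $\psi:2A\ra E/2E$. Then $\Phi'(E)$ is the sum of the isotypic components with $\psi$ not injective.

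Let $\chi:E\ra A$ be onto, with reduction $\bar\chi:E/2E\ra A/2A$. The stabilizer in $\Aut(A)$ of the coset $\chi+H$ consists of the maps $1+\alpha$ with $\alpha\in\Hom(A,2A)$. It acts on this coset through the translations by $\alpha\chi$. So the restrictions of elements of $X(E)$ to this coset are exactly the functions involving only those $\psi$ with $\bar\chi\psi=0$. Such a $\psi$ can be injective if and only if $E$ has rank at least $2n$. Hence $X/(X\cap\Phi')$ is nonzero, and vanishes on $\Z^{2n-1}$.
\end{ex}

\subsection{Finitely generated functors}

Condition (a) allows infinite direct sums. Over an infinite domain this makes no difference.

\begin{prop} Let $R$ be a noetherian domain. Every subfunctor of every finitely generated functor in $\Rep(R;K)$ is generated in finite rank if and only if $R$ is finite or condition {\rm(c)} holds.
\end{prop}

\begin{proof} One direction is Theorem \ref{main thm} together with \cite{PS, SS}. For the other, suppose that $R$ is infinite and (c) fails. Since $P_1=K\oplus I$, Proposition \ref{converse prop} gives subfunctors $X_r\subseteq I$ not generated in rank $r$. The submodules $R\cdot(1,t)$ of $R^2$, for $t\in R$, are free of rank one and meet pairwise in zero. So $P_2$ contains a direct sum of infinitely many copies of $I$, and hence contains $\bigoplus_rX_r$.
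\end{proof}

\subsection{Proofs of Corollaries \ref{cor 1}--\ref{cor 3}}

For Corollary \ref{cor 1}, each subfunctor of $X$ is generated by its value on $R^N$, by Theorem \ref{main thm}. Each submodule of $X(R^N)$ is the value of the subfunctor that it generates.

For Corollary \ref{cor 2}, apply the theorem to successive kernels. This gives a resolution whose $i$th term is a sum of copies of $P_{c^in}$. If $m\leq N$, then $P_m$ is a summand of $P_N$. So $P_m(R^N)$ is a projective $K[M_N(R)]$--module, and
$$\Hom_{K[M_N(R)]}(P_m(R^N),Y(R^N))\simeq Y(R^m)\simeq\Hom(P_m,Y).$$
The terms of degree at most $i+1$ therefore compute both Ext groups.

For Corollary \ref{cor 3}, we use Dwyer's theorem \cite{Dwyer}: over a principal ideal domain, the stability in question holds for every polynomial functor from $\V(R)$ to abelian groups. Using inverse transpose, it also holds for contravariant polynomial functors. By the hyperhomology spectral sequence of the resolution above, it suffices to treat $X=P_m$.

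Let $N\geq m$. The $GL_N(R)$--orbit of a map $f:R^m\ra R^N$ is determined by the image of $f^*$, which can be any submodule of $(R^m)^*$. So the set of orbits does not depend on $N$. If this image has rank $k$, the orbit contains a map whose stabilizer is the group fixing the first $k$ basis vectors, namely
$$\Hom(R^{N-k},R^k)\rtimes GL_{N-k}(R).$$
By Shapiro's lemma, we need stability for these groups with coefficients in $K$, for $0\leq k\leq m$. Since $\Char K$ is zero or invertible in $R$,
$$H_q(\Hom(V,R^k);K)\simeq\Lambda^q_K(K\otimes_\Z\Hom(V,R^k)),$$
and this is a polynomial functor of $V$. Dwyer's theorem and the Hochschild--Serre spectral sequence finish the proof.

\section{Arbitrary fields in nondescribing characteristic} \label{field sec}

In this section $\F$ is a field, and $K$ is a commutative ring with $K\otimes_\Z\F=0$. Vector spaces over $\F$ are finite dimensional.

Kuhn derives his theorem from one of Kov\'acs \cite{Kovacs}: if $\F$ is finite, the ideal $K[\Sing_n(\F)]$ of $K[M_n(\F)]$ spanned by the singular matrices has a unit. Another proof is in \cite{Steinberg}, and a formula for the unit is in \cite{HSZ}. These treat only finite fields. We give an argument that works for all fields.

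\subsection{Local units}

\begin{lem} \label{ring lem} Let $K=\Z[1/p]$ if $\Char\F=p>0$, and let $K=\Z/q$ with $q\geq1$ if $\Char\F=0$. Let $B_1,\dots,B_m$ be subspaces of an $\F$--vector space $B$, and let $I_j$ be the kernel of $K[B]\ra K[B/B_j]$. Then $I_1\cap\dots\cap I_m=I_1\cdots I_m$.
\end{lem}

\begin{proof} Let $x\in\bigcap I_j$. In the first case, $x$ is killed by the averaging idempotent $\varepsilon_j$ of some finite subgroup of $B_j$. Then $x=x\prod(1-\varepsilon_j)$ lies in the product.

In the second case we may assume that $q=\ell^a$ with $\ell$ prime, and we induct on $a$. By Lemma \ref{product lem}(b), $x=y+\ell z$ with $y$ in the product. Since each $K[B/B_j]$ is free over $K$, the reduction of $z$ modulo $\ell^{a-1}$ lies in the intersection, and so in the product. Hence $\ell z$ lies in the product.
\end{proof}

Composition of linear maps extends bilinearly to the modules $K[\Hom(V,W)]$. In particular, we can restrict an element of $K[\Hom(V,W)]$ to a subspace of $V$. In the next proposition, products are composites, and $1$ is the class of the identity map.

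\begin{prop} \label{unit prop} Let $W_1,\dots,W_m$ be subspaces of $V$.
\begin{enumerate}
\item[(a)] There is an element $e\in\sum_jK[\Hom(V,W_j)]\subseteq K[\End V]$ such that $1-e$ restricts to zero on each $W_j$.
\item[(b)] For every subspace $W\subseteq V$, there is an element $\delta\in K[\Hom(V,W)]$ which restricts to zero on each $W_j$, and restricts on $W$ to $1-e'$, with $e'\in\sum_jK[\Hom(W,W\cap W_j)]$.
\end{enumerate}
\end{prop}

\begin{proof} By extension of scalars, we may assume that $K$ is as in Lemma \ref{ring lem}. We induct on $m$, for all $V$ at once. For $m=0$, (a) holds with $e=0$.

{\em Statement {\rm(a)} for $m$ implies {\rm(b)} for $m$.} Apply (a) to the subspaces $W\cap W_j$ of $W$, and call the result $e'$. Regard $K[\Hom(V,W)]$ and $K[\End W]$ as group algebras of additive groups. Let $I_j$ be the kernel of restriction to $W_j$ in the first, and $I'_j$ the kernel of restriction to $W\cap W_j$ in the second. These are the ideals associated with the subgroups $\Hom(V/W_j,W)$ and $\Hom(W/(W\cap W_j),W)$.

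Restriction to $W$ is a surjection of group algebras. It carries the first of these subgroups onto the second, and so carries $I_j$ onto $I'_j$. By Lemma \ref{ring lem}, both $\bigcap I_j$ and $\bigcap I_j'$ are products of ideals in these group algebras, so restriction carries $\bigcap I_j$ onto $\bigcap I_j'$. As $1-e'\in\bigcap I'_j$, we can take $\delta$ to be a preimage of $1-e'$ in $\bigcap I_j$.

{\em Statements {\rm(a)} and {\rm(b)} for $m$ imply {\rm(a)} for $m+1$.} Take $e$ from (a), and $\delta$ from (b) with $W=W_{m+1}$. Define $\tilde e$ by
$$1-\tilde e=(1-e)(1-\delta).$$
Then $\tilde e=e+\delta-e\delta$ lies in $\sum_{j\leq m+1}K[\Hom(V,W_j)]$. For $j\leq m$, the element $1-\delta$ restricts on $W_j$ to the inclusion, which $1-e$ kills. On $W_{m+1}$ it restricts to $e'$. This is a combination of maps, each with image in one of $W_1,\dots,W_m$, so $1-e$ kills it too.
\end{proof}

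\begin{cor} For every finite subset of $K[\Sing_n(\F)]$, some element of $K[\Sing_n(\F)]$ acts on it as a two sided unit.
\end{cor}

\begin{proof} Apply (a) to the images of the matrices involved, to get a left unit $e$. By transposition there is also a right unit $e'$. Then $e+e'-e'e$ is a two sided unit.
\end{proof}

When $\F$ is finite we may take the set of all singular matrices, and we recover Kov\'acs' theorem.

\subsection{Proof of Theorem \ref{field thm}}

For $W\subseteq V$, the map $X(W)\ra X(V)$ is a split injection, and we treat it as an inclusion. Then $X^n(V)$ is the sum of the $X(W)$ with $\dim W\leq n$.

The functor $X\mapsto X^n$ clearly preserves injections and surjections. To see that it is exact, we must show that $Y\cap X^n\subseteq Y^n$ for $Y\subseteq X$. Let $y\in Y(V)$ lie in $\sum_jX(W_j)$, with $\dim W_j\leq n$. With $e$ as in Proposition \ref{unit prop}(a), we get $y=ey\in\sum_jY(W_j)$, as required. The exactness of $\tau_n$ follows by the snake lemma.

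Next we note that the submodules $X(W)$ obey a distributive law, although the subspaces $W$ do not:
\begin{equation} \label{dist eq}
X(W)\cap\sum_jX(W_j)=\sum_jX(W\cap W_j).
\end{equation}
Indeed, if $x$ lies in the left side and $\delta$ is as in Proposition \ref{unit prop}(b), then $0=\delta x=x-e'x$, and $e'x$ lies in the right side. The other inclusion is clear.

The formula $[f]\otimes x\mapsto fx$ defines a natural surjection
$$Q_{\tau_n(X)}(V)=\bigoplus_{\dim W=n}X(W)/X^{n-1}(W)\ra X^n(V)/X^{n-1}(V).$$
Suppose that $\sum_Wx_W\in X^{n-1}(V)$, with $x_W\in X(W)$. Then each $x_W$ lies in a finite sum $\sum_jX(W_j)$ in which no $W_j$ contains $W$. By (\ref{dist eq}), $x_W\in X^{n-1}(W)$. So the surjection is injective, and the theorem is proved.

\subsection{Proof of Corollary \ref{cor 4}}

The functor $M\mapsto Q_M$ is exact, since $GL_n(\F)$ acts freely on $\Inj(\F^n,V)$. We have $\tau_n(Q_M)=M$, and $\tau_k(Q_M)=0$ for $k\neq n$. If $Y\subseteq Q_M$, exactness gives $\tau_n(Y)\subseteq M$ and $\tau_k(Y)=0$ for $k\neq n$. So $Y=Q_{\tau_n(Y)}$ by the theorem. The statements about simple functors and lengths follow, as $X$ is the union of the $X^n$. Finally, if $Y\subseteq X=X^n$, then $Y=Y\cap X^n=Y^n$.

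\begin{rem} The hypothesis of Theorem \ref{field thm} is necessary. Suppose that $K\otimes_\Z\F\neq 0$, and let $X(V)=K\otimes_\Z V$. Then $X^0=0$ and $X^1=X$. But three distinct lines in a plane violate (\ref{dist eq}), and so the map $Q_{\tau_1(X)}\ra X$ is not injective.
\end{rem}

\end{document}
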